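\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\RM}{R_{\mathrm{MAN}}}

\begin{document}

\title{A Common Request Gives a Short Proof of Order Optimality in Secure and
Private Cache-Aided Linear Function Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yan and Tuninetti showed that every Placement Delivery Array (PDA) yields a
scheme for content Secure and demand Private Linear Function Retrieval (SP-LFR),
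that the Maddah-Ali--Niesen array is optimal among PDAs, and that its load is
within a constant factor of the optimum unless the users outnumber the files and
the cache size is below two files. This work gives short, self-contained proofs
of all three results. The main simplification concerns the constant factor. The
original argument treats two regimes separately and, in one of them, invokes the
factor-$2.00884$ theorem for ordinary coded caching. Here both regimes follow
from one cut-set inequality, obtained by first letting all users request the
same file. The constants between $4.01768$ and $8$ in the original theorem are
all replaced by $4$. One further lemma extends the factor $4$ to the regime that
had been excluded.
\end{abstract}

\section{Introduction}

In the coded caching system of Maddah-Ali and Niesen (MAN)~\cite{MAN}, a server
with $N$ files serves $K$ users over a broadcast link. Every user stores $M$
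files' worth of data before the demands are known, and the goal is a small
worst-case broadcast size, or \emph{load}. Without security or privacy
constraints, the optimal load is known to within a factor of
$2.00884$~\cite{YMA}. Many caching schemes can be described by a Placement
Delivery Array (PDA)~\cite{PDA}, and users may be allowed to request linear
combinations of files~\cite{LFR}.

{\bf Content security} against a wiretapper on the link was introduced by
Sengupta, Tandon and Clancy~\cite{STC}. They padded the MAN transmissions with
cached keys and proved a gap of $17$, except for small caches when $K>N$.
Bahrami \emph{et al.}~\cite{Bahrami} found the exact tradeoff for $K\le N$ when
the files are cached uncoded.

{\bf Demand privacy} hides each request from the other users. It can be obtained
with virtual users~\cite{WanCaire}, or with cached random combinations of the
files~\cite{DPCU}.

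Yan and Tuninetti~\cite{YT} combined these requirements in the Secure and Private
Linear Function Retrieval (SP-LFR) problem. They proved three theorems: a
construction of a scheme from any PDA, the optimality of the MAN array among
PDAs, and a constant gap to the information-theoretic optimum. The gap theorem
has the longest proof. For $N\ge K$, it compares two piecewise linear curves and
then applies the main theorem of~\cite{YMA}. For $N<K$ and $M\ge2$, it uses a
cut-set bound, a convex minorant of that bound, and an interpolation estimate.

{\bf File privacy} is a stronger notion of security, under which a user learns
nothing about the files it did not request~\cite{Ravindrakumar}. The converse
arguments closest to ours were developed in that setting by Fang, Liu and
Kang~\cite{FLK1,FLK2}, who obtained a gap of $9/2$ under joint file and demand
privacy~\cite{FLK1}. They bound the entropy left in a cache after decoding by
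$M-1$ files, and they compare demand vectors in which many users request one
reference file. We use both ideas. Their converse theorems assume file privacy
and so do not apply to SP-LFR, where a cache may hold plain packets of every
file.

\subsection{Paper Contributions}
We prove the three theorems of~\cite{YT} using only elementary properties of
entropy and Jensen's inequality.
\begin{enumerate}
\item Put $\mu=(M-1)/(N-1)$. We show that security against the wiretapper alone
forces the load to be at least $u(1-u\mu)$, for every
$u\le\min\{K,N-1\}$. Comparing this with one chord of the achievable curve proves
the gap theorem in both regimes at once, with constant $4$. No converse for
ordinary caching is needed.
\item For the scheme of~\cite{YT}, we derive correctness and privacy from the
same identity, solved for two different terms.
\item We prove the optimality of the MAN array by one weighted count, whose
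equality case gives the subpacketization bound. This replaces a double counting
lemma from~\cite{Cheng} and an inductive lemma from~\cite{PDA}.
\end{enumerate}
We also extend the bound in item 1) to all $u\le K$. This settles the
small-memory case left open in~\cite{STC,YT}, and is not needed for the original
theorems.

\subsection{Paper Organization}
Sections~\ref{sec:model} and~\ref{sec:pda} give the model and the PDA background,
and Section~\ref{sec:main} states the results.
Sections~\ref{sec:scheme}--\ref{sec:gap} contain the three proofs and are
independent of one another. Section~\ref{sec:conclusion} concludes. The
extension to small memory is proved in the Appendix.

\subsection{Notations}
We write $[n]=\{1,\ldots,n\}$, $[m:n]=\{m,\ldots,n\}$ and
$Z_{\cS}=(Z_k:k\in\cS)$. The field with $q$ elements is $\F_q$, and logarithms
are to base $q$.

\section{System Model}\label{sec:model}

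The model is that of~\cite{YT}. Let $N\ge2$, $K\ge1$ and $M\in[1,N]$. The library
$W=(W_1,\ldots,W_N)$ consists of independent files, each uniform on $\F_q^B$.
The server also holds private randomness $P$.

\paragraph*{Placement Phase}
User $k\in[K]$ stores a function $Z_k$ of $(P,W)$ with at most $MB$ symbols.

\paragraph*{Delivery Phase}
User $k$ announces to the server a vector $\bd_k\in\F_q^N$ and wants
$\sum_n d_{k,n}W_n$. The variables $P,W,\bd_1,\ldots,\bd_K$ are independent. As
we study the worst case, the law of the demands is fixed and gives every value
positive probability. The server broadcasts a function $X$ of $(P,W,\bd_{[K]})$
with at most $RB$ symbols. An SP-LFR scheme satisfies, for all $k\in[K]$ and all
nonempty $\cS\subseteq[K]$,
\begin{align}
&\text{[Correctness]}& H\big(\textstyle\sum_n d_{k,n}W_n\,\big|\,X,\bd_k,Z_k\big)&=0,
\label{eq:correct}\\
&\text{[Security]}& I(W;X)&=0,\label{eq:secure}\\
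&\text{[Privacy]}& I(\bd_{[K]\setminus\cS};X,\bd_{\cS},Z_{\cS}\mid W)&=0.
\label{eq:private}
\end{align}

\paragraph*{Objective}
The optimal load $R^*(M)$ is the limit inferior, as $B\to\infty$, of the least
possible $R$. Loads of schemes are understood in the same limit. The
\emph{subpacketization} of a scheme is the number of packets into which it splits
each file. Throughout,
\begin{equation}
\mu\triangleq\frac{M-1}{N-1}\in[0,1].
\end{equation}

\begin{remark}[Security for a fixed demand]\label{rem:fixed}
Let $K\ge2$. Applying~\eqref{eq:private} with $\cS=\{1\}$ and with $\cS=[2:K]$
shows that both terms on the right of
\[
I(\bd_{[K]};X\mid W)=I(\bd_{[2:K]};X\mid W)+I(\bd_1;X\mid W,\bd_{[2:K]})
\]
vanish. With~\eqref{eq:secure}, this gives $I(W,\bd_{[K]};X)=0$, as noted
in~\cite{YT}. Hence $X$ is independent of $W$ for each fixed value of the
demands. The case $K=1$, where~\eqref{eq:private} says nothing, is handled in
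Remark~\ref{rem:one}.
\end{remark}

\section{PDAs and a Small Example}\label{sec:pda}

\subsection{Placement Delivery Arrays}

\begin{definition}[PDA~\cite{PDA}]
An $F\times K$ array $\mathbf A=[a_{i,k}]$ over $\{*\}\cup[S]$ is a $(K,F,Z,S)$
PDA if each column has $Z$ stars, each $s\in[S]$ appears, and
\begin{equation}\label{eq:pda}
a_{i,k}=a_{i',k'}\in[S],\quad (i,k)\ne(i',k')
\quad\Longrightarrow\quad a_{i,k'}=a_{i',k}=*.
\end{equation}
\end{definition}
In particular, no $s\in[S]$ appears twice in a row or in a column.

For $t\in[0:K]$, the \emph{MAN-PDA} $\mathbf A_t$ has one row for each $t$-subset
$\cT$ of $[K]$ and one symbol for each $(t+1)$-subset. Its entry at $(\cT,k)$ is
$*$ if $k\in\cT$, and is the symbol of $\cT\cup\{k\}$ otherwise. If two distinct
positions $(\cT,k)$ and $(\cT',k')$ carry the same symbol, then $k\ne k'$, so
$k'\in\cT$ and $k\in\cT'$. Thus~\eqref{eq:pda} holds, and $\mathbf A_t$ is a PDA
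with
\begin{equation}\label{eq:manpar}
F=\binom Kt,\qquad \frac ZF=\frac tK,\qquad \frac SF=\frac{K-t}{t+1}.
\end{equation}

\subsection{An Example with Two Users}

Take $K=2$ and $t=1$. Split each file into two packets $W_{n,1},W_{n,2}$, and let
$W^{(i)}(\mathbf v)=\sum_n v_nW_{n,i}$ for $\mathbf v\in\F_q^N$. The server draws
a uniform packet $V$ and uniform vectors $\bp_1,\bp_2\in\F_q^N$. User~1 stores
the first packet of every file and the key $E=V+W^{(2)}(\bp_1)$; user~2 is
treated symmetrically. The server sends $\bc_k=\bp_k+\bd_k$ for $k=1,2$, and
\[
Y=V+W^{(2)}(\bc_1)+W^{(1)}(\bc_2)=E+W^{(2)}(\bd_1)+W^{(1)}(\bc_2).
\]
User~1 solves this equation for $W^{(2)}(\bd_1)$. Anyone who knows the signal,
the library and $\bd_1$ can instead solve it for $E$, so the cache of user~1 adds
nothing to that knowledge. Section~\ref{sec:scheme} makes the same two
observations for every PDA.

\section{Main Results}\label{sec:main}

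\subsection{Schemes from PDAs}

\begin{theorem}[{\cite[Theorem~1]{YT}}]\label{thm:scheme}
Each $(K,F,Z,S)$ PDA gives an SP-LFR scheme with subpacketization $F$ and
\begin{equation}\label{eq:pair}
(M,R)=\Big(1+\frac{Z(N-1)}F,\ \frac SF\Big).
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Corollary~1]{YT}}]\label{cor:man}
For $t\in[0:K]$, the point
\begin{equation}
(M_t,R_t)=\Big(1+\frac{t(N-1)}K,\ \frac{K-t}{t+1}\Big)
\end{equation}
is achievable with subpacketization $\binom Kt$. The lower convex envelope
$\RM(M)$ of these points is achievable as well.
\end{corollary}

\subsection{Optimality of the MAN-PDA among PDAs}

\begin{theorem}[{\cite[Theorem~2]{YT}}]\label{thm:pda}
For every $(K,F,Z,S)$ PDA, the pair~\eqref{eq:pair} satisfies
\begin{equation}\label{eq:pdabound}
R\ge\frac{K-K\mu}{K\mu+1}=\frac{K(N-M)}{N-1+K(M-1)}.
\end{equation}
Each $(M_t,R_t)$ attains equality, and every PDA with $(M,R)=(M_t,R_t)$ has
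$F\ge\binom Kt$.
\end{theorem}

\subsection{Gap to the Optimal Load}

\begin{theorem}\label{thm:gap}
Let $M\in[1,N)$. Then $\RM(M)\le K R^*(M)$. If $N\ge K$ or $M\ge2$, then also
\begin{equation}\label{eq:four}
\RM(M)<4R^*(M).
\end{equation}
\end{theorem}

Table~\ref{tab:gap} shows that Theorem~\ref{thm:gap} contains every case
of~\cite[Theorem~3]{YT}. The remaining parameters are covered by the next result.

\begin{theorem}\label{thm:all}
Inequality~\eqref{eq:four} holds for all $N\ge2$, $K\ge1$ and $M\in[1,N)$.
Moreover, $R^*(1)=K$.
\end{theorem}

\begin{table}[htbp]
\centering
\caption{Upper bounds on $\RM(M)/R^*(M)$ for $M\in[1,N)$.}\label{tab:gap}
\begin{tabular}{lcc}
\toprule
Regime & \cite[Theorem~3]{YT} & This paper\\
\midrule
$K=1$ & $1$ & $1$\\
$N=K=2$ & $2$ & $2$\\
$N=K\ge3$ & $6.02652$ & $<4$\\
$N=K+1$ & $5.0221$ & $<4$\\
$N\ge K+2$ & $4.01768$ & $<4$\\
$N<K$, $M\ge2$ & $<8$ & $<4$\\
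$N<K$, $M<2$ & not covered & $<4$\\
\bottomrule
\end{tabular}
\end{table}

\section{Schemes from PDAs (Proof of Theorem~\ref{thm:scheme})}\label{sec:scheme}

The construction is the key superposition scheme of~\cite{YT}; only its analysis
is changed. Split each file into $F$ equal packets $W_{n,1},\ldots,W_{n,F}$, and
let $W^{(i)}(\mathbf v)=\sum_n v_nW_{n,i}$.

\paragraph*{Placement Phase}
Let $P=(\bp_{[K]},V_{[S]})$ be uniform, with $\bp_k\in\F_q^N$ and
$V_s\in\F_q^{B/F}$. For each row $i$, user $k$ stores the $N$ packets
$W_{1,i},\ldots,W_{N,i}$ if $a_{i,k}=*$, and the single packet
$E_{i,k}=V_s+W^{(i)}(\bp_k)$ if $a_{i,k}=s\in[S]$.

\paragraph*{Delivery Phase}
The signal is $X=(\bc_{[K]},Y_{[S]})$, where
\[
\bc_k=\bp_k+\bd_k,\qquad
Y_s=V_s+\sum_{(i,k):\,a_{i,k}=s}W^{(i)}(\bc_k).
\]
Whenever $a_{i,k}=s\in[S]$, linearity gives
\begin{equation}\label{eq:identity}
Y_s=E_{i,k}+W^{(i)}(\bd_k)
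+\sum_{(i',k')\ne(i,k):\,a_{i',k'}=s}W^{(i')}(\bc_{k'}).
\end{equation}

\paragraph*{Correctness}
If $a_{i,k}=*$, user $k$ computes $W^{(i)}(\bd_k)$ from its cache. Otherwise,
by~\eqref{eq:pda}, it has stored every row $i'$ that occurs in the sum
in~\eqref{eq:identity}, and it solves~\eqref{eq:identity} for $W^{(i)}(\bd_k)$.

\paragraph*{Security}
For fixed $(W,\bd_{[K]})$, the map $P\mapsto X$ is a bijection: $\bc_{[K]}$
determines $\bp_{[K]}$, and then $Y_{[S]}$ determines $V_{[S]}$. So $X$ is
uniform and independent of $(W,\bd_{[K]})$.

\paragraph*{Privacy}
Solving~\eqref{eq:identity} for $E_{i,k}$ shows that $Z_k$ is a function of
$(X,W,\bd_k)$. Thus $Z_{\cS}$ can be deleted from~\eqref{eq:private}. What remains
is zero, because $X,W,\bd_1,\ldots,\bd_K$ are independent.

\paragraph*{Performance}
A cache holds $ZN+F-Z$ packets. The signal consists of $S$ packets and $KN$
further symbols, which are negligible as $B\to\infty$. This
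gives~\eqref{eq:pair}. \hfill$\blacksquare$

Corollary~\ref{cor:man} follows from~\eqref{eq:manpar} and memory
sharing~\cite{MAN}. Indeed, running independently keyed schemes on disjoint parts
of the files preserves decodability and the two facts just used: $X$ is
independent of $(W,\bd_{[K]})$, and $Z_k$ is a function of $(X,W,\bd_k)$.

\section{Optimality of the MAN-PDA (Proof of Theorem~\ref{thm:pda})}

Let $\cT_i$ be the set of columns in which row $i$ has a star, and let $\cG_s$ be
the set of columns containing the symbol $s$. The average of $|\cT_i|$ over the
rows is $KZ/F=K\mu$. By~\eqref{eq:pda}, as observed in~\cite{PDA},
\begin{equation}\label{eq:inclusion}
a_{i,k}=s\in[S]\quad\Longrightarrow\quad\cG_s\subseteq\cT_i\cup\{k\}.
\end{equation}
Give each of the $|\cG_s|$ occurrences of $s$ the weight $1/|\cG_s|$. The total
weight is $S$, so
\begin{equation}\label{eq:count}
R=\frac1F\sum_{i=1}^F\sum_{k\notin\cT_i}\frac1{|\cG_{a_{i,k}}|}
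\ \ge\ \frac1F\sum_{i=1}^F\frac{K-|\cT_i|}{|\cT_i|+1}
\ \ge\ \frac{K-K\mu}{K\mu+1},
\end{equation}
by~\eqref{eq:inclusion} and the strict convexity of $x\mapsto(K-x)/(x+1)$ on
$[0,K]$. This is~\eqref{eq:pdabound}. At $M=M_t$ we have $K\mu=t$, and the
right-hand side equals $R_t$.

Suppose that $(M,R)=(M_t,R_t)$. Both inequalities in~\eqref{eq:count} are then
tight, so every $|\cT_i|$ equals $t$ and~\eqref{eq:inclusion} always holds with
equality. Take $j\in\cT_i$ and $k\notin\cT_i$. The symbol $s=a_{i,k}$ also occurs
in column $j$, say in row $i'$, and
\[
\cT_{i'}=\cG_s\setminus\{j\}=(\cT_i\cup\{k\})\setminus\{j\}.
\]
The family $\{\cT_i\}$ is therefore closed under exchanging one element. Hence it
contains every $t$-subset of $[K]$, and $F\ge\binom Kt$. \hfill$\blacksquare$

\section{Gap to the Optimal Load (Proof of Theorem~\ref{thm:gap})}\label{sec:gap}

Fix any SP-LFR scheme, and measure entropy in units of $B$ symbols. We only use
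requests for single files. For $D\in[N]^K$, let $X_D$ be the signal sent when
each user $k$ requests $W_{D_k}$. All these signals are functions of the same
pair $(P,W)$. We have $H(W_n)=1$, $H(Z_k)\le M$ and $H(X_D)\le R$.
By~\eqref{eq:correct} and Remark~\ref{rem:fixed} (for $K=1$, see
Remark~\ref{rem:one}),
\begin{equation}\label{eq:facts}
H(W_{D_k}\mid X_D,Z_k)=0,\qquad I(W;X_D)=0.
\end{equation}

\subsection{Preliminary Lemmas}

A user that decodes $W_N$ from a secure signal spends one file of its memory on
doing so. The first lemma records what is left. It is the version, for security
against a wiretapper alone, of the residual entropy bounds in
\cite[Lemma~2]{FLK1} and~\cite{FLK2}.

\begin{lemma}[Common request]\label{lem:common}
Let $D_k=N$ for all $k\in\cU$, and let $\cA\subseteq[N-1]$. Then
\begin{align}
H(Z_{\cU}\mid X_D,W_N)&\le|\cU|(M-1),\label{eq:left}\\
H(W_{\cA}\mid Z_{\cU},X_D,W_N)&\ge|\cA|-|\cU|(M-1).\label{eq:unknown}
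\end{align}
\end{lemma}

\begin{IEEEproof}
For $k\in\cU$, the two facts in~\eqref{eq:facts} give
\[
H(Z_k\mid X_D,W_N)=H(Z_k,W_N\mid X_D)-H(W_N\mid X_D)=H(Z_k\mid X_D)-1\le M-1.
\]
Summing over $\cU$ proves~\eqref{eq:left}. Security also gives
$H(W_{\cA}\mid X_D,W_N)=|\cA|$. Conditioning further on $Z_{\cU}$ lowers this
entropy by at most $H(Z_{\cU}\mid X_D,W_N)$, which proves~\eqref{eq:unknown}.
\end{IEEEproof}

The second lemma is the cut-set argument of~\cite{MAN}, with rounding avoided by
the averaging that underlies Han's inequality~\cite{Han}.

\begin{lemma}[Secure cut-set bound]\label{lem:cut}
For every integer $1\le u\le\min\{K,N-1\}$,
\begin{equation}\label{eq:cut}
R^*(M)\ge u(1-u\mu).
\end{equation}
\end{lemma}

\begin{IEEEproof}
For $n\in[N-1]$, let $h_n=H(W_n\mid Z_{[u]},W_{[n+1:N]})$. First let all users
request $W_N$. By the chain rule and~\eqref{eq:unknown},
\[
\sum_{n=1}^{N-1}h_n=H(W_{[N-1]}\mid Z_{[u]},W_N)\ge N-1-u(M-1)=(N-1)(1-u\mu).
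\]
Let $\cA$ index the $u$ largest of the numbers $h_n$. Now take a demand $D$ in
which users $1,\ldots,u$ request the $u$ files indexed by $\cA$. Then $W_{\cA}$
is a function of $(X_D,Z_{[u]})$, so
\[
R\ge H(X_D\mid Z_{[u]})\ge H(W_{\cA}\mid Z_{[u]})\ge\sum_{n\in\cA}h_n\ge u(1-u\mu).
\]
The third inequality is the chain rule in decreasing order of index, followed by
additional conditioning.
\end{IEEEproof}

\begin{remark}[One user]\label{rem:one}
For $K=1$, condition~\eqref{eq:secure} gives $I(W;X\mid\bd_1)\le H(\bd_1)$, which
is at most $N$ symbols. In the present units, this means that
$\delta=\max_D I(W;X_D)=O(1/B)$. Each of the two uses of security in
Lemma~\ref{lem:common} loses at most $\delta$. The proof of Lemma~\ref{lem:cut}
then yields $R\ge1-\mu-2\delta/(N-1)$, and~\eqref{eq:cut} follows as
$B\to\infty$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:gap}}

Since $\mu<1$, the integer $t=\lfloor K\mu\rfloor$ lies in $[0:K-1]$. Put
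$\rho=K/(t+1)$, so that $1\le\rho\le K$ and $\mu<1/\rho$. The envelope $\RM$ lies
on or below the chord from $(M_t,R_t)$ to $(M_K,R_K)=(N,0)$. Hence
\begin{equation}\label{eq:chord}
\RM(M)\le\frac{K-t}{t+1}\cdot\frac{1-\mu}{1-t/K}=\rho(1-\mu).
\end{equation}
Lemma~\ref{lem:cut} with $u=1$ now gives $\RM(M)\le KR^*(M)$.

Next take $u=\lfloor(\rho+1)/2\rfloor$. Then $1\le u\le K$ and
$|2u-\rho|\le1$. In particular $\rho\le2u+1<4u^2$, so $\mu<1/\rho$ implies
\begin{equation}\label{eq:square}
4u(1-u\mu)-\rho(1-\mu)=4u-\rho-\mu(4u^2-\rho)>1-\frac{(2u-\rho)^2}{\rho}\ge0.
\end{equation}
If $N\ge K$, then $\rho\le K\le N$. If $M\ge2$, then $\rho<1/\mu\le N-1$. In both
cases $u\le(N+1)/2<N$, so Lemma~\ref{lem:cut} applies.
By~\eqref{eq:chord} and~\eqref{eq:square},
\[
\RM(M)\le\rho(1-\mu)<4u(1-u\mu)\le4R^*(M).
\]
This completes the proof. \hfill$\blacksquare$

\section{Conclusions}\label{sec:conclusion}

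When several users request the same file over a secure link, their caches can
reveal at most $M-1$ files per user about the rest of the library. This fact,
one cut-set step and one chord prove the gap theorem of Yan and Tuninetti with
constant $4$. The lower bounds use only~\eqref{eq:facts}. They therefore also
hold for zero-error file retrieval with a perfectly secure signal for every
demand, with no privacy requirement. We do not claim that $4$ is the best
possible constant.

\appendix[The Small-Memory Regime (Proof of Theorem~\ref{thm:all})]

It suffices to prove~\eqref{eq:cut} for $N-1<u\le K$. Indeed, \eqref{eq:chord}
and~\eqref{eq:square} hold for all parameters, so~\eqref{eq:four} then follows as
before. Taking $u=K$ at $\mu=0$ gives $R^*(1)\ge K=R_0$, and $R_0$ is achievable
by Corollary~\ref{cor:man}. The grouping of users below is the one used
in~\cite{FLK1}, with Lemma~\ref{lem:common} taking the place of file privacy.

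\begin{lemma}
Inequality~\eqref{eq:cut} also holds for every integer $u$ with $N-1<u\le K$.
\end{lemma}

\begin{IEEEproof}
Write $m=N-1$. Partition $[u]$ into groups $\cG_0,\cG_1,\ldots,\cG_g$ with
$1\le|\cG_0|\le m$ and $|\cG_1|=\cdots=|\cG_g|=m$. Then $g\le u/m$. Let $\cU_j$
be the union of the groups before $\cG_j$, so that $\cU_0=\emptyset$ and
$|\cU_j|\le u-m$.

Fix $j$. Let the users of $\cG_j$ request distinct files, indexed by a set
$\cA\subseteq[m]$, and let all other users request $W_N$. For this demand $D$,
the files $W_{\cA}$ are a function of $(X_D,Z_{\cG_j})$. By~\eqref{eq:unknown},
\[
H(Z_{\cG_j}\mid Z_{\cU_j},W_N)\ge H(W_{\cA}\mid Z_{\cU_j},X_D,W_N)
\ge|\cG_j|-|\cU_j|(M-1).
\]
The left-hand side does not involve the demand. Summing over $j$ therefore gives
\[
H(Z_{[u]}\mid W_N)\ge u-g(u-m)(M-1).
\]
On the other hand, if $D$ is the demand in which everyone requests $W_N$,
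then~\eqref{eq:left} gives
\[
H(Z_{[u]}\mid W_N)\le H(X_D)+H(Z_{[u]}\mid X_D,W_N)\le R+u(M-1).
\]
Since $g(u-m)+u\le u^2/m$, we conclude that $R\ge u-u^2(M-1)/m=u(1-u\mu)$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{MAN}
M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{YMA}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory
tradeoff in cache networks within a factor of 2,''
\emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019.

\bibitem{PDA}
Q.~Yan, M.~Cheng, X.~Tang, and Q.~Chen, ``On the placement delivery array design
in centralized coded caching scheme,'' arXiv:1510.05064, 2015.

\bibitem{LFR}
K.~Wan, H.~Sun, M.~Ji, D.~Tuninetti, and G.~Caire, ``On optimal load-memory
tradeoff of cache-aided scalar linear function retrieval,'' arXiv:2001.03577,
2020.

\bibitem{STC}
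A.~Sengupta, R.~Tandon, and T.~C. Clancy, ``Fundamental limits of caching with
secure delivery,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~10, no.~2,
2015.

\bibitem{Bahrami}
M.~Bahrami, M.~A. Attia, R.~Tandon, and B.~Vasi\'c, ``Towards the exact
rate-memory trade-off for uncoded caching with secure delivery,'' in
\emph{Proc. Allerton Conf.}, 2017.

\bibitem{WanCaire}
K.~Wan and G.~Caire, ``On coded caching with private demands,''
arXiv:1908.10821, 2019.

\bibitem{DPCU}
Q.~Yan and D.~Tuninetti, ``Fundamental limits of caching for demand privacy
against colluding users,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~2, no.~1,
2021.

\bibitem{YT}
Q.~Yan and D.~Tuninetti, ``Key superposition simultaneously achieves security and
privacy in cache-aided linear function retrieval,'' arXiv:2009.06000, 2020.

\bibitem{Ravindrakumar}
V.~Ravindrakumar, P.~Panda, N.~Karamchandani, and V.~M. Prabhakaran, ``Private
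coded caching,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~13, no.~3,
2018.

\bibitem{FLK1}
H.~Fang, N.~Liu, and W.~Kang, ``Order-optimal coded caching with file and demand
privacy,'' arXiv:2610.06998, 2026.

\bibitem{FLK2}
H.~Fang, N.~Liu, and W.~Kang, ``The exact memory-rate tradeoff for three-user
secure coded caching,'' arXiv:2611.06311, 2026.

\bibitem{Cheng}
M.~Cheng, Q.~Yan, X.~Tang, and J.~Jiang, ``Coded caching schemes with low rate
and subpacketizations,'' arXiv:1703.01548, 2017.

\bibitem{Han}
T.~S. Han, ``Nonnegative entropy measures of multivariate symmetric
correlations,'' \emph{Inf. Control}, vol.~36, no.~2, 1978.

\end{thebibliography}

\end{document}
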